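# On the Polynomial-Time Minimax Misclassification Ratio of Hypergraph Community Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study community detection in $d$-uniform hypergraphs when each hyperedge probability is only known to lie in an interval determined by the labels of its nodes. For every parameter space of this kind, we give a formula for the smallest worst-case mismatch ratio attainable in polynomial time. With order $m$ hyperedges on $n$ nodes, it equals a constant $R_t$ throughout the range $n^{t/2}\ll m\ll n^{(t+1)/2}$, whereas the statistical limit is $R_d$ as soon as $m\gg n$. The achievability is unconditional and holds against an adaptive adversary. The converse assumes the hardness of planted constraint satisfaction problems and positive lower bounds on the probabilities.

The main consequence concerns the standard assortative space, where hyperedges inside a community have probability at least $p$ and all others at most $q$. For graphs, consistent recovery over this space is efficient whenever $m\gg n$. For hypergraphs it is not. For every $d\ge3$, every fixed ratio $p/q>1$ and every sufficiently large fixed number of communities, polynomial time requires $n^{d/2-o(1)}$ hyperedges under the sparse LPN assumption, and $n^{d/2+o(1)}$ suffice. For $3$-uniform hypergraphs with a prime-power number $k$ of communities, the gap opens exactly at $p/q=k-2$.

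## I. Introduction

A minimax theory of community detection has two parts: the smallest worst-case fraction of misclassified nodes, and an efficient algorithm that attains it. For graphs, Zhang and Zhou [2] determined the first over the space in which two nodes are joined with probability *at least* $p$ inside a community and *at most* $q$ otherwise. Efficient algorithms attain their rate in block models [3] and, for two communities, even after monotone changes to the graph [4], [5].

Chien, Lin and Wang [1] carried both parts over to $d$-uniform hypergraphs, but for a narrower space. There, the probability of a hyperedge is a function of the histogram of its labels and is monotone in the majorization order. This guarantees that communities are visible in pairwise co-occurrence counts, from which their algorithm starts. The underlying question remains: over a general hypergraph parameter space, what can an efficient estimator guarantee?

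We answer it for all spaces defined by interval constraints, at all polynomial densities outside windows of width $n^{o(1)}$. Our contributions are as follows.

- We characterize the polynomial-time minimax mismatch ratio by a finite-dimensional variational formula. In particular, an adaptive adversary is computationally no more harmful than a block model with finitely many additional node types.
- We give one algorithm that attains the formula on every such space.
- We show that the hypergraph analogue of the space in [2] has a polynomial statistical–computational gap, and we determine its exponent. In the main regime the lower bound needs only sparse learning parity with noise (LPN).

The gap arises because deleting hyperedges that cross communities, which looks helpful, can cancel all low-order correlations. The algorithm shows that such cancellation is the only obstacle. It repeatedly refines a partition of the nodes. On each product of classes it extracts a certifiably pseudorandom part of the hypergraph and searches it for correlations of order $t$. Either the partition learns more about the labels, or the observed densities themselves exhibit a cancellation.

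### Related Works

Exact recovery in general hypergraph block models is treated in [6], [7], and the Kesten–Stigum threshold is attained in [8], [9]. These works assume block-constant probabilities. For graphs, monotone adversaries are studied in [10], [11], and recent work on robustness includes [12].

It is known that particular non-assortative models resemble planted XOR [13]. The principle that $t$-wise uniformity governs the complexity of a homogeneous planted problem is due to Feldman, Perkins and Vempala [14]; see also [15]. Lower bounds for other hypergraph and tensor models appear in [16], [17]. The semirandom planted problems of [18] have a worst-case hypergraph but randomly planted literals, and the goal there is a satisfying assignment.

We borrow several tools. The certificate for random tensors of odd order is from [19]. Lemma 3 is a version of the approximation scheme of d'Orsi and Trevisan [20], proved by the correlation rounding of [21]. Lemma 4 is a weak regularity lemma in the manner of [22], [23]. Learning in stages, each of bounded order, parallels the leap complexity of [24].

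Section II formulates the problem, and Section III motivates the key quantities. Section IV states the results. The algorithm is given in Section V and analyzed in Section VI. Section VII proves the converse, and Section VIII discusses what remains open.

### Notations

- $\Delta$ is the set of probability vectors on $[k]$. A tuple in $[k]^d$ is *monochromatic* if its entries are equal.
- $\langle\cdot\rangle$ is the uniform average over all indices, and $\langle\cdot\rangle_Q$ is the average over a set $Q$.
- For a tensor $w$ on $[n]^d$ and $I\subseteq[d]$, $w^I$ is its average over the coordinates outside $I$.
- For a measure $\omega$ on $[k]^d$, $|\omega|$ is its mass and $\omega_I$ is its marginal on $I$.
- For a partition $\mathcal P$ of $[n]$, $f_{\mathcal P}$ replaces $f$ by its average on each class.
- "W.h.p." means with probability $1-o(1)$.

## II. Problem Formulation

### A. Random Hypergraph Model

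Fix $k,d\ge2$, proportions $\pi\in\Delta$, and functions $0\le L\le U$ on $[k]^d$ that are invariant under permutations of the coordinates. The function $L$ is finite, and $U$ may be infinite only at monochromatic tuples. Let $K\ge1$ bound all their finite values. The scale $q=q_n\le1/K$ is known, and we write $m=qn^d$.

The parameter space $\Theta(L,U)$ consists of the pairs $(\sigma,\theta)$, with $\sigma:[n]\to[k]$ and $\theta_e\in[0,1]$, such that
$$
\Big|\frac{|\sigma^{-1}(a)|}{n}-\pi_a\Big|\le\eta_n\quad\text{for all }a,\qquad qL(\sigma(e))\le\theta_e\le qU(\sigma(e))\quad\text{for all $d$-sets }e.
$$
Here $\eta_n\to0$ and $\sqrt n\,\eta_n\to\infty$. Hyperedges appear independently with probabilities $\theta_e$. The adjacency tensor $A$ is symmetric and vanishes on tuples with a repeated node.

Our upper bounds hold in a stronger model. Let $\xi_e$ be independent and uniform on $[0,1]$. An *adaptive adversary* sees $\sigma$ and $\xi$ and chooses any hypergraph with
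$$
\mathbb 1\{\xi_e\le qL(\sigma(e))\}\le A_e\le\mathbb 1\{\xi_e\le qU(\sigma(e))\}. \tag{1}
$$

The case $L=U$ is the general hypergraph stochastic block model. The **assortative space** $\Theta^{\rm as}(\rho)$, for $\rho>1$, has uniform $\pi$ and
$$
(L,U)=(\rho,\infty)\ \text{ on monochromatic tuples},\qquad (L,U)=(0,1)\ \text{ elsewhere}.
$$
For $d=2$ this is the balanced case of the space in [2], with $p=\rho q$.

### B. Performance Measure

The mismatch ratio of a labeling is its normalized Hamming distance to $\sigma$, minimized over the $k!$ renamings of the labels. A general space can have other ambiguities. We therefore let an estimator return a list $\mathcal L$ of polynomial size, with loss $\ell=\min_{\tau\in\mathcal L}d_{\rm H}(\tau,\sigma)/n$. Define
$$
\mathrm R^*=\inf_{\text{estimators}}\ \limsup_{n\to\infty}\ \sup_{\Theta(L,U)}\mathbb E\,\ell ,
$$
and define $\mathrm R^{\rm poly}$ in the same way over randomized polynomial-time estimators.

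Lower bounds for lists apply to the usual mismatch ratio. Our algorithm returns a list of constant size. On $\Theta^{\rm as}(\rho)$ we will obtain a single labeling.

### C. Hardness Hypotheses

Two ensembles are *indistinguishable* if every polynomial-time test has advantage $o(1)$.

**Hypothesis 1 (sparse LPN; see [25], [26]).** Fix a finite field $\mathbb F$, an arity $r\ge3$, a noise rate $\eta\in(0,1)$ and $\epsilon>0$. Let $y\in\mathbb F^n$ be uniform. A sample consists of uniform distinct nodes $v_1,\dots,v_r$, uniform nonzero coefficients $\alpha_1,\dots,\alpha_r$, and a value $z$. With probability $1-\eta$ we have $z=\sum_i\alpha_iy_{v_i}$, and otherwise $z$ is uniform. Then $n^{r/2-\epsilon}$ samples are indistinguishable from samples in which $z$ is always uniform.

**Hypothesis 2 (planted CSP).** Fix $t\ge2$, $\epsilon>0$, a distribution $\beta$ on a finite set $\mathcal Y$, and finitely many functions $W_j:\mathcal Y^{r_j}\to(0,\infty)$. Suppose that, under $\beta^{\otimes r_j}$, the conditional mean of $W_j$ given any $t$ coordinates is a constant $\overline W_j$. Draw $y\sim\beta^{\otimes n}$. For each $j$ and each $r_j$-tuple $e$ of distinct nodes, observe an independent Poisson count with mean $n^{(t+1)/2-\epsilon-r_j}W_j(y_e)$. These counts are indistinguishable from those obtained with $\overline W_j$ in place of $W_j$.

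Hypothesis 2 is the noisy form of the conjecture of [14], stated for a general alphabet and prior. It is supported by statistical query and sum-of-squares lower bounds [14], [15].

## III. Prior Works

For the ordered homogeneous model with fixed $k$ and fixed distinct ratios between the probabilities, the estimator of [1] is consistent whenever $m/n\to\infty$. The following example shows what the ordering excludes.

**Example 1.** Let $d=3$ and $k\ge4$. Give a triple the weight $k-2$ if its labels are all equal, $1$ if they are all different, and $0$ otherwise. These weights belong to $\Theta^{\rm as}(k-2)$. Yet if two labels are fixed, equal or not, the weights sum to $k-2$ over the third label. Pairs of nodes therefore carry no signal.

An algorithm may also get stuck after learning part of the labeling. We describe partial knowledge of a node by a vector $b\in\Delta$. For $\boldsymbol b=(b_1,\dots,b_d)\in\Delta^d$, write $\boldsymbol b(x)=\prod_ib_i(x_i)$.

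**Definition 1.** Let $2\le t\le d$. A tuple $\boldsymbol b$ is *$t$-hidden* if there is a finite function $W$ with $L\le W\le U$ such that, for $X\sim\boldsymbol b$, the conditional mean $\mathbb E[W(X)\mid X_I]$ is almost surely constant for every $t$-set $I\subseteq[d]$. Let $\mathcal H_t$ be the set of these tuples.

A probability measure $\nu$ on $\Delta$ is *$t$-stable* if its mean is $\pi$ and $(\operatorname{supp}\nu)^d\subseteq\mathcal H_t$. Put
$$
R_t=\max_{\nu\ t\text{-stable}}\ \int\big(1-\max_ab(a)\big)\,d\nu(b). \tag{2}
$$

Membership in $\mathcal H_t$ is a linear program. Tuples of point masses are always hidden, so stable measures exist. The set $\mathcal H_t$ is closed by Lemma 5, so the maximum is attained. By Carathéodory's theorem, it is attained by a measure with at most $k+1$ atoms. Clearly $R_2\ge R_3\ge\dots\ge R_d$.

**Example 2.** Let $d=4$, let the labels be uniform pairs $(x,x')\in\{\pm1\}^2$, and let
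$$
L=U=1+\tfrac1{20}\sum_{i<j}x_ix_j+\tfrac12x_1'x_2'x_3'x_4'.
$$
A $2$-stable measure must reveal $x$. Revealing only $x$ is $3$-stable, and a $4$-stable measure must also reveal $x'$. Thus $R_2=R_3=1/2$ and $R_4=0$.

## IV. Main Contribution

**Main Theorem.** *Fix a space $\Theta(L,U)$ and $2\le t\le d$. There is a constant $C$ such that the following hold.*

1. *If $m/n\to\infty$, then $\mathrm R^*=R_d$.*
2. *If $m\ge n^{t/2}\log^Cn$, then $\mathrm R^{\rm poly}\le R_t$. For even $t$ it suffices that $m/n^{t/2}\to\infty$.*
3. *If $t<d$, $L>0$ and $m\le n^{(t+1)/2-\epsilon}$ for some $\epsilon>0$, then $\mathrm R^{\rm poly}\ge R_t$ under Hypothesis 2.*

*The upper bounds in parts 1 and 2 also hold against the adaptive adversary (1).*

Thus, under the assumptions of part 3,
$$
\mathrm R^{\rm poly}=R_t\qquad\text{for}\quad n^{t/2}\log^Cn\le m\le n^{(t+1)/2-\epsilon}.
$$
An assumption like Hypothesis 2 is unavoidable in this generality, because the spaces with $L=U$ are themselves planted CSPs.

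### A. Implications for the Assortative Space

We say that *consistent recovery* is possible if, for each $\varepsilon>0$, some estimator returns a single labeling with mismatch ratio at most $\varepsilon$ w.h.p., against every adaptive adversary.

**Theorem 1.** *Consider $\Theta^{\rm as}(\rho)$. Consistent recovery is possible whenever $m/n\to\infty$. At these densities it is possible in polynomial time if $\rho>k^{d-2}$, or if $d=3$ and $\rho>k-2$.*

*In each row below, polynomial-time consistent recovery is possible for $m\ge n^{s/2}\log^Cn$. For $m\le n^{s/2-\epsilon}$, under the stated hypothesis, every polynomial-time estimator has worst-case mismatch ratio at least $1-1/k-o(1)$.*

| Parameters | $s$ | Hypothesis |
|---|---|---|
| $d\ge3$, $k$ a prime power, $\rho<k-2$ | $d$ | 1 |
| $d\ge5$ odd, $k=2$, $\rho<d/(d-2)$ | $d-1$ | 1, over $\mathbb F_2$ |
| $k\ge d$ a prime power, $1\le j\le d-3$, $\ k^j<\rho<\big(\frac{k-d+1}{d-j-2}\big)^{j+1}$ | $d-j$ | 2 |

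*For arbitrary $k$, the first row holds with lower bound $(k'-1)/k-o(1)$ whenever there is a prime power $k'\le k$ with $\rho<k'-2$. In particular this applies to all $k\ge2\rho+4$.*

For $d=3$ and prime-power $k$, this is a complete dichotomy away from $\rho=k-2$. Slightly more than $n$ hyperedges suffice above that ratio, and about $n^{3/2}$ are needed below it. For large $k$, the exponent drops by $1/2$ each time $\rho$ grows by a factor of order $k$.

### B. Comparison with [1]

For $d=3$, our hard instance is Example 1 with a little noise added. It is a histogram model whose three probabilities are distinct and of the same order. It is remarked in [1] that the ordering of the probabilities can be relaxed. Under Hypothesis 1, this is not so for the polynomial-time part of their result.

On the other hand, [1] gives the exponential rate at which the risk vanishes, and it allows $k$ to grow. We determine the limiting risk for fixed $k$.

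## V. Proposed Algorithms

A degree-$D$ *pseudo-expectation* $\widetilde{\mathbb E}$ on $\pm1$ variables is a linear functional on polynomials of degree at most $D$, taken modulo $y^2=1$. It satisfies $\widetilde{\mathbb E}1=1$ and $\widetilde{\mathbb E}f^2\ge0$ whenever $\deg f\le D/2$. For a tensor $T$ on $[n]^t$, define
$$
\|T\|_*=\max_{\widetilde{\mathbb E}\text{ of degree }4t}\ \widetilde{\mathbb E}\,\big\langle T(v)\,y_{1,v_1}\cdots y_{t,v_t}\big\rangle .
$$
This is a norm whose balls have semidefinite descriptions of polynomial size. It satisfies
$$
\|T\|_\square:=\max_{f_i:[n]\to[-1,1]}\langle T\cdot f_1\otimes\cdots\otimes f_t\rangle\ \le\ \|T\|_*\ \le\ \langle|T|\rangle .
$$
Semidefinite programs are solved to accuracy $o(1)$, which we absorb in the constants. The algorithm uses constants $\kappa,\gamma,\zeta,J$ chosen in Section VI, and $B_0=\lceil2/\gamma^2\rceil+1$.

### A. Filtering

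A *box* is a set $Q=C_1\times\dots\times C_d$, and its volume is $|Q|/n^d$. For an integer $B\ge1$, let $\mathcal F_B$ consist of the tensors $w$ supported on $Q$ that satisfy $0\le w\le A/q$ and the following two conditions.

- **(F1)** For each $i$ and each $v\in C_i$, the average of $w$ over the tuples of $Q$ with $i$-th entry $v$ is at most $2KB$.
- **(F2)** For each $t$-set $I$ there is a tensor $\mu_I\ge w^I$ with $\|\mu_I-KB\|_*\le B\zeta$.

Let $M_B=\max_{w\in\mathcal F_B}\langle w\rangle_Q$. The procedure **Filter**$(Q)$ takes the first $B<B_0$ with $M_{B+1}-M_B\le\gamma/2$, or $B=B_0$ if there is none. It returns a maximizer for that $B$.

### B. Refinement Scheme

The procedure **Split**$(T,\mathcal P,\vartheta)$ takes a tensor on $[n]^t$ with a distinguished coordinate, written first. It maximizes
$$
\big\langle T\cdot(y_1-(y_1)_{\mathcal P})\otimes y_2\otimes\cdots\otimes y_t\big\rangle
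$$
over sign vectors, within additive error $\vartheta/2$, using Lemma 3. If the value found is at least $\vartheta/2$, it refines $\mathcal P$ by the sign of $y_1$ and repeats. Otherwise it returns the current partition.

> **Algorithm 1.** If $t$ is odd, first keep each hyperedge independently with the probability that reduces $m$ to $n^{t/2}\log^Cn$, and rescale $q$. Start from $\mathcal P=\{[n]\}$ and repeat the following $J$ times.
> 1. Call a class *large* if it has at least $\kappa n/(2d|\mathcal P|)$ nodes.
> 2. For each box $Q$ of large classes, compute $w=\mathbf{Filter}(Q)$.
> 3. For each such $Q$, each $t$-set $I$ and each $i\in I$, run $\mathbf{Split}\big(w^I,\mathcal P,\gamma\operatorname{vol}(Q)/(2t)\big)$ with coordinate $i$ distinguished.
> 4. Replace $\mathcal P$ by the common refinement of the results.
>
> Output all labelings that are constant on the classes of $\mathcal P$.

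The initial thinning preserves (1). Indeed, if the retention probability is $s$, replace $\xi_e$ by $s\xi_e$ when $e$ is retained, and by a uniform point of $(s,1]$ otherwise.

### C. Time Complexity

By Lemma 4, the number of classes stays bounded by a constant. The algorithm therefore solves a bounded number of semidefinite programs of polynomial size. The exponent of the running time depends on the target accuracy, and we make no claim of practicality.

## VI. Theoretical Guarantees

Let $X_e=\mathbb 1\{\xi_e\le qK\}$. All the randomness we need is contained in the first lemma, which is proved in Appendix A.

**Lemma 1.** *If $m/n\to\infty$, then w.h.p., uniformly over all boxes $Q$ and over the finitely many values $\lambda<\infty$ taken by $L$, $U$ or $K$,*
$$
\big\langle q^{-1}\mathbb 1\{\xi_e\le q\lambda\}\,\mathbb 1_Q\big\rangle=\lambda\operatorname{vol}(Q)+o(1). \tag{3}
$$
*If $t$ is even and $m/n^{t/2}\to\infty$, or if $t$ is odd and $m=n^{t/2}\log^Cn$, then for each fixed $\zeta>0$, w.h.p.*
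$$
\|X^I/q-K\|_*\le\zeta\quad\text{for every $t$-set }I. \tag{4}
$$

We work on the event that (3) and (4) hold. Everything that follows is then valid for all $A$ satisfying (1).

### A. Filtering Step

For a class $C$, let $b_C\in\Delta$ be the distribution of the true labels in $C$. For a box $Q$, put $\boldsymbol b=(b_{C_1},\dots,b_{C_d})$. For $w=\mathbf{Filter}(Q)$, put
$$
\omega(x)=\big\langle w(e)\,\mathbb 1\{\sigma(e)=x\}\big\rangle_Q .
$$

**Lemma 2.** *For boxes of volume bounded below and for large $n$,*
$$
\omega(x)\le U(x)\boldsymbol b(x)+\gamma\ \text{ whenever }U(x)<\infty,\qquad\text{and}\qquad \big[\ \omega\ge L\boldsymbol b-\gamma\ \text{ or }\ |\omega|\ge1/\gamma\ \big]. \tag{5}
$$

*Proof.* The tuples of $Q$ with labels $x$ form a box. The upper bound therefore follows from $w\le A/q$, (1) and (3).

Let $S_i\subseteq C_i$ be the set of nodes at which the average in (F1) of $X/q$ exceeds $2K$. The tuples of $Q$ with $i$-th entry in $S_i$ contribute at least $2K|S_i|/|C_i|$ to $\langle X/q\rangle_Q$. By (3), they contribute at most $K|S_i|/|C_i|+o(1)$. Hence their contribution is $o(1)$.

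Let $w^0$ be $AX/q$ on $Q$, with all these tuples set to zero. Then $w^0\in\mathcal F_1$, with $\mu_I=X^I/q$. Since $AX\ge\mathbb 1\{\xi\le qL\}$, we also have
$$
\langle w^0\,\mathbb 1\{\sigma(e)=x\}\rangle_Q\ge L(x)\boldsymbol b(x)-o(1). \tag{6}
$$

If $w\in\mathcal F_B$, then $\max(w,w^0)\in\mathcal F_{B+1}$, as we see by adding the majorants. So if Filter stops at some $B<B_0$, then
$$
\langle(w^0-w)_+\rangle_Q\le M_{B+1}-M_B\le\gamma/2,
$$
and (6) gives $\omega\ge L\boldsymbol b-\gamma$. Otherwise $|\omega|=M_{B_0}\ge(B_0-1)\gamma/2\ge1/\gamma$. ∎

### B. Refinement Step

The next lemma is proved in Appendix B.

**Lemma 3.** *For all $K',\vartheta>0$ there are $\zeta'>0$ and a polynomial-time algorithm with the following property. If $|S|\le\mu$ and $\|\mu-K'\|_*\le\zeta'$, the algorithm finds sign vectors with*
$$
\langle S\cdot y_1\otimes\cdots\otimes y_t\rangle\ge\|S\|_\square-\vartheta .
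$$

**Lemma 4.** *Suppose $0\le T\le\mu$ and $\|\mu-K'\|_*\le\zeta'$, where $\zeta'$ is small enough in terms of $K'$ and $\vartheta$. Then Split makes at most $16K'^2/\vartheta^2$ refinements. Its output $\mathcal P'$ satisfies*
$$
\big|\big\langle T\cdot(f-f_{\mathcal P'})\otimes g_2\otimes\cdots\otimes g_t\big\rangle\big|\le\vartheta\quad\text{for all }f,g_j:[n]\to[-1,1]. \tag{7}
$$

*Proof.* Let a bar denote averaging of the first coordinate over the current classes. The objective of Split is the multilinear form of $T-\bar T$, and $|T-\bar T|\le\mu+\bar\mu$. Averaging is a convex combination of permutations, so $\|\mu+\bar\mu-2K'\|_*\le2\zeta'$. Thus Lemma 3 applies. When the procedure stops, (7) follows by multilinearity.

Suppose $N$ refinements are made. At the $j$-th one, write $u_j=y_1-(y_1)_{\mathcal P}$ and $F_j=y_2\otimes\cdots\otimes y_t$. The $u_j$ are martingale differences, so they are orthogonal. They satisfy $\langle u_j^2\rangle\le1$ and $|u_j|\le2$.

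For $G=\sum_ju_j\otimes F_j$ we therefore have $\langle G^2\rangle\le N$. Also $G^2$ is a sum of $N^2$ product functions bounded by $4$. By the Cauchy–Schwarz inequality,
$$
(N\vartheta/2)^2\le\langle TG\rangle^2\le\langle\mu\rangle\langle\mu G^2\rangle\le(K'+\zeta')(K'N+4N^2\zeta').
$$
If $\zeta'\le\min\{K',\vartheta^2/(64K')\}$, this gives $N\le16K'^2/\vartheta^2$. ∎

The last lemma is a compactness statement, proved in Appendix C.

**Lemma 5.** *The set $\mathcal H_t$ is closed. For each $\varepsilon>0$ there are $\kappa,\gamma>0$ with the following properties.*

1. *If the mean of $\nu$ is within $\kappa$ of $\pi$ and $\nu^{\otimes d}\{\operatorname{dist}(\boldsymbol b,\mathcal H_t)\ge\kappa\}\le\kappa$, then $\int(1-\max_ab(a))\,d\nu\le R_t+\varepsilon$.*
2. *If $\operatorname{dist}(\boldsymbol b,\mathcal H_t)\ge\kappa$ and $\omega\ge0$ satisfies (5), then $\big|\omega_I(x_I)-|\omega|\,\boldsymbol b_I(x_I)\big|\ge\gamma$ for some $t$-set $I$ and some $x_I$.*

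### C. Proof of the Upper Bounds in the Main Theorem

Fix $\varepsilon>0$ and take $\kappa,\gamma$ from Lemma 5. Put
$$
\delta=\frac{\gamma}{4tKB_0},\qquad J=\Big\lceil\frac{2d}{\kappa\delta^2}\Big\rceil+1.
$$
The bound in Lemma 4 does not depend on $\zeta$. By induction over the rounds, the number of classes is therefore bounded above by a constant, and the tolerances are bounded below by a constant. Choose $\zeta$ small enough for all the calls to Split.

For a partition $\mathcal P$, let $\nu_{\mathcal P}$ give mass $|C|/n$ to $b_C$. Its mean is $\pi+o(1)$. The best labeling that is constant on the classes has loss $\int(1-\max_ab(a))\,d\nu_{\mathcal P}$, and refinement cannot increase this. It therefore suffices to show that the hypothesis of Lemma 5(1) holds at the start of some round.

Suppose it fails in a given round. Boxes that involve a small class have total volume at most $\kappa/2$. So the boxes of large classes with $\operatorname{dist}(\boldsymbol b,\mathcal H_t)\ge\kappa$ have total volume at least $\kappa/2$.

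Fix such a box $Q$. Lemmas 2 and 5(2) give $I$ and $x_I$ such that, with $f_i=\mathbb 1\{\sigma=x_i\}$,
$$
\Big|\Big\langle w\cdot\Big(\prod_{i\in I}f_i(v_i)-\prod_{i\in I}b_{C_i}(x_i)\Big)\Big\rangle_Q\Big|\ge\gamma .
$$
On $C_i$ we have $b_{C_i}(x_i)=(f_i)_{\mathcal P}$. Telescoping the difference of products gives an $i\in I$ and functions $g_j$ with values in $[0,1]$ such that
$$
\Big|\Big\langle w\cdot\big(f_i-(f_i)_{\mathcal P}\big)(v_i)\prod_{j\in I\setminus\{i\}}g_j(v_j)\Big\rangle_Q\Big|\ge\frac\gamma t .
$$

Let $\mathcal P'$ be the output of Split for $(Q,I,i)$. By (7), replacing $f_i$ by $(f_i)_{\mathcal P'}$ changes the left side by at most $\gamma/(2t)$. Condition (F1) then yields
$$
\big\langle|(f_i)_{\mathcal P'}-(f_i)_{\mathcal P}|\big\rangle_{C_i}\ge\delta .
$$
By Jensen's inequality, the same bound holds for the common refinement. Call such a class $C_i$ *improved*.

Each of the boxes under consideration has an improved side. Hence the improved classes contain at least $\kappa n/(2d)$ nodes. By orthogonality of conditional expectations, the energy
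$$
\sum_a\big\langle(\mathbb 1\{\sigma=a\})_{\mathcal P}^2\big\rangle\in[0,1]
$$
increases by at least $\kappa\delta^2/(2d)$. This cannot happen in all $J$ rounds, which proves part 2.

For the upper bound in part 1, take $t=d$ and omit the thinning. Replace $\|\cdot\|_*$ by $\|\cdot\|_\square$ and Lemma 3 by exhaustive search. Then (4) follows from (3), and the proof is unchanged. ∎

### D. Proof of the Upper Bounds in Theorem 1

We first evaluate $R_t$ on $\Theta^{\rm as}(\rho)$. It is zero if $(b,\dots,b)$ is $t$-hidden only when $b$ is a point mass. So suppose $b$ is not a point mass and $W$ is a witness. Put $\omega=W\boldsymbol b$ and $Z=|\omega|$.

A tuple with $x_1\ne x_2$ is not monochromatic. Evaluating the marginal of $\omega$ at two distinct labels in the support of $b$ therefore gives $Z\le1$.

*General parameters.* Choose $a$ with $b(a)\ge1/k$. Then
$$
\rho\,b(a)^d\le\omega(a,\dots,a)\le Z\,b(a)^t,
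$$
so $\rho\le k^{d-t}$. Hence $R_t=0$ whenever $\rho>k^{d-t}$. In particular $R_d=0$.

*The case $d=3$, $t=2$.* Write $s_j=\sum_ab(a)^j$. Let $\omega_1$ and $\omega_3$ be the masses of the monochromatic and the all-different triples. Counting equal pairs gives
$$
\omega_3=Z(1-3s_2)+2\omega_1 .
$$
We also have $\omega_3\le1-3s_2+2s_3$ and $\om_1\ge\rho s_3$, where $\om_1$ denotes $\omega_1$. Therefore
$$
2(\rho-1)s_3\le(1-Z)(1-3s_2),
$$
which forces $s_2<1/3$.

Next, $\omega_1\le Zs_2$ and $s_3\ge s_2^2$ give $Z\ge\rho s_2$. Substituting these bounds, we obtain $(1-s_2)(1-(\rho+2)s_2)\ge0$. Thus $\rho+2\le1/s_2\le k$. Hence $R_2=0$ if $\rho>k-2$.

*The case $k=2$, $d$ odd, $t=d-1$.* With labels $\pm1$ and $\bar x=\mathbb E_bx$, the function $W-Z$ is a multiple of $\prod_i(x_i-\bar x)$. This product has opposite signs at the two monochromatic tuples. At one of them $W\le Z\le1<\rho$, a contradiction. Hence $R_{d-1}=0$.

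It remains to pass from a list to a single labeling when $R_t=0$. Run Algorithm 1 so that the list has loss at most $\varepsilon^2$. Call a class *pure* if it has at least $\varepsilon n/|\mathcal P|$ nodes and a fraction at least $1-\varepsilon$ of them share a label. The other classes contain at most $2\varepsilon n$ nodes.

For each ordered pair of classes $(C,C')$, maximize $\langle w\rangle_Q$ on $Q=C\times C'\times\dots\times C'$, subject to $0\le w\le A/q$ and (F1) with $B=1$. Suppose both classes are pure.

- If their majority labels agree, the maximum is at least $\rho(1-\varepsilon)^d-o(1)$, by (6).
- If their majority labels differ, it is at most $1+2Kd\varepsilon+o(1)$. Tuples of majority nodes are bounded by (3), and the remaining tuples by (F1).

For small $\varepsilon$, thresholding at $(1+\rho)/2$ thus decides correctly whether two pure classes belong together. Output the labeling in the list that contradicts these decisions on the fewest pairs of nodes.

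The majority labeling contradicts them on a fraction at most $4\varepsilon$ of the pairs. So it and the output differ, as equivalence relations, on a fraction at most $8\varepsilon$. In their confusion matrix, no two entries larger than $\sqrt{8\varepsilon}$ can share a row or a column. The mismatch ratio of the output is therefore at most $k^2\sqrt{8\varepsilon}+\varepsilon^2$. ∎

## VII. Minimax Lower Bound

### A. Proof of the Lower Bounds in the Main Theorem

Let $\nu$ attain (2) and have finitely many atoms $b_1,b_2,\dots$. Give each node an independent public type $c(v)$, drawn according to the weights of $\nu$. Independently draw a secret $y_v\sim\beta=\bigotimes_cb_c$, and set $\sigma(v)=y_v(c(v))$.

For each tuple of types $\boldsymbol c$, choose a witness $W_{\boldsymbol c}$ from Definition 1. For $e=\{v_1<\dots<v_d\}$, put
$$
\theta_e=q\,W_{c(v_1),\dots,c(v_d)}\big(\sigma(v_1),\dots,\sigma(v_d)\big). \tag{8}
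$$
W.h.p. $(\sigma,\theta)\in\Theta(L,U)$.

For a labeling $\tau$, define
$$
S_{c,a}=\{v:c(v)=c,\ \tau(v)=a\},\qquad h_{c,a}(y)=\mathbb 1\{y(c)=a\}-b_c(a).
$$
W.h.p., for all $\tau$,
$$
\frac{d_{\rm H}(\tau,\sigma)}n\ge R_t-o(1)-\sum_{c,a}\Lambda_{c,a}(\tau),\qquad \Lambda_{c,a}(\tau)=\frac1n\sum_{v\in S_{c,a}}h_{c,a}(y_v). \tag{9}
$$

*Part 1.* For $t=d$, each witness is constant on the support of its tuple of distributions. We may take this constant to be the maximum of $L$ there, so that $\theta_e\le1$. Given the types, the hypergraph is then independent of $y$. By Hoeffding's inequality and a union bound over the list, all $\Lambda_{c,a}$ are $o(1)$ w.h.p. Thus $\mathrm R^*\ge R_d$.

*Part 3.* We may assume $\epsilon<1/2$. Put $m_0=n^{(t+1)/2-\epsilon}\ge n$. Apply Hypothesis 2 to the functions
$$
W_{\boldsymbol c}\big(y_1(c_1),\dots,y_d(c_d)\big)\qquad\text{and}\qquad W'_{c,a}=1+\tfrac12\prod_{i=1}^{t+1}h_{c,a}(y_i).
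$$
They are positive because $L>0$, and their conditional means given $t$ coordinates are constant.

Given the counts, draw the public types. For each increasing tuple $e$, take the count of the function indexed by its types and thin it by the factor $m/m_0$. Include $e$ if the result is positive. In the planted case, the resulting hypergraph is within total variation distance $O(n^dq^2)=O(m^2/n^d)$ of (8). This is $o(1)$ because $t+1\le d$. Run the estimator on this hypergraph.

The counts of the functions $W'_{c,a}$ have not been used. For each $\tau$ in the list, sum the counts of $W'_{c,a}$ over the tuples inside $S_{c,a}$. Conditionally on $y$ and the list, the sum is Poisson with mean
$$
m_0\Big[(|S_{c,a}|/n)^{t+1}+\tfrac12\Lambda_{c,a}(\tau)^{t+1}+O(1/n)\Big].
$$
In the null case the term with $\Lambda_{c,a}$ is absent. W.h.p. all these polynomially many sums are within $o(m_0)$ of their means.

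If the estimator had risk below $R_t$ by a constant, then by (9) some $\Lambda_{c,a}(\tau)$ would exceed a positive constant with probability bounded away from zero. Comparing the sums with $m_0(|S_{c,a}|/n)^{t+1}$ would then distinguish the two cases, contradicting Hypothesis 2. ∎

### B. Proof of the Lower Bounds in Theorem 1

*First row.* Identify $[k]$ with $\mathbb F_k$. Take a Poisson number of LPN samples of arity $d$, and let $\sigma=y$. Keep the samples with $\sum_i\alpha_i=0$ and $z=0$, and declare their supports to be hyperedges.

Given $y$, the counts on different $d$-sets are independent Poisson variables. Their means are proportional to
$$
(1-\eta)\,\mathbb P_\alpha\Big\{\sum_i\alpha_iy_{v_i}=0\Big\}+\frac\eta k,
$$
where $\alpha$ is uniform among the zero-sum vectors with nonzero entries.

On a monochromatic set this probability is $1$. Otherwise choose $i,j$ with $y_{v_i}\ne y_{v_j}$, and condition on the other coefficients. At least $k-2$ pairs $(\alpha_i,\alpha_j)$ remain possible, and at most one of them solves the equation. So the probability is at most $1/(k-2)$.

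As $\eta\to0$, the ratio between the two bounds tends to $k-2>\rho$. For small fixed $\eta$ and a suitable number $\Theta(m)$ of samples, the hypergraph therefore belongs to $\Theta^{\rm as}(\rho)$ w.h.p.

Suppose a labeling $\tau$ agrees with $y$ on a fraction exceeding $1/k$ by a constant. Then, for some class $S$ of $\tau$ and some nontrivial additive character $\chi$, the number $\Lambda=n^{-1}\sum_{v\in S}\chi(y_v)$ is bounded away from zero. For a fresh sample,
$$
\mathbb E\big[\chi(z)\,\mathbb 1\{v_1,\dots,v_d\in S\}\ \big|\ \alpha=(1,\dots,1)\big]=(1-\eta)\Lambda^d+O(1/n).
$$
This expectation is zero when $z$ is uniform. Estimating it from $n$ fresh samples, for every $S$ and $\chi$, contradicts Hypothesis 1.

*Arbitrary $k$.* Apply this construction over $\mathbb F_{k'}$ to a fraction $k'/k$ of the nodes. Split the rest into $k-k'$ known communities, and sample hyperedges only inside them, with probability $\rho q$. The mismatch ratio is at least
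$$
\frac{k'}k\Big(1-\frac1{k'}\Big)-o(1)=\frac{k'-1}k-o(1).
$$
For the final claim, note that the interval $(\rho+2,\,2\rho+4]$ contains a power of two.

*Second row.* Take binary samples of arity $d-1$ and keep those with $z=0$. Append a uniformly random new node to each. With labels $x_i=\pm1$, the mean count of a $d$-set is proportional to
$$
d+(1-\eta)\Big(\prod_ix_i\Big)\sum_ix_i .
$$
For odd $d$, the product $(\prod_ix_i)\sum_ix_i$ equals $d$ on monochromatic sets and is at most $d-4$ elsewhere. The ratio tends to $d/(d-2)$ as $\eta\to0$. We conclude as before.

*Third row.* Put $t=d-j-1\ge2$. For distinct uniformly random points $z_1,\dots,z_d\in\mathbb F_k$, let $P(x)$ be the probability that $x_i=f(z_i)$ for all $i$, for some polynomial $f$ of degree less than $t$.

The function $P$ is a mixture of indicators of Reed–Solomon codes of dimension $t$. Its conditional mean given any $t$ coordinates is therefore constant under the uniform distribution. It equals $1$ on monochromatic tuples.

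For any other $x$, interpolate $f$ from $t$ positions that include two distinct values. Then $f$ is nonconstant. Each further point matches with conditional probability at most $(t-1)/(k-d+1)$. Hence $P(x)\le1/\rho'$, where
$$
\rho'=\Big(\frac{k-d+1}{t-1}\Big)^{d-t}>\rho .
$$

For small $\varepsilon>0$, the function $W=(1-\varepsilon)\rho'P+\varepsilon$ is positive and symmetric, and $\Theta(W,W)\subseteq\Theta^{\rm as}(\rho)$. For this subspace, the point mass at the uniform vector is $t$-stable, so $R_t=1-1/k$. Part 3 of the Main Theorem completes the proof. ∎

## VIII. Discussions

The statistical limit depends on the parameter space through $R_d$, and the computational limit through the whole sequence $R_2,\dots,R_d$. For graphs the sequence has a single term. This explains why the gap found here has no counterpart for graphs with a fixed number of communities.

Three questions remain open.

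1. The Main Theorem leaves out the windows around $m=n^{t/2}$. The first of these contains the bounded-degree regime and the Kesten–Stigum threshold.
2. We do not know how to derive the third row of Theorem 1 from sparse LPN alone.
3. Where $R_2=0$ on the assortative space, we have proved efficient consistency. We have not shown that the exponential minimax rate is attained efficiently.

## Appendix A: Proof of Lemma 1

For a fixed box, $m$ times the left side of (3) is a sum of independent variables bounded by $d!$, with mean $O(m)$. Tuples with a repeated node change the mean by $O(m/n)$. By Bernstein's inequality, a deviation of $\varepsilon m$ has probability $e^{-\Omega(\varepsilon^2m)}$. A union bound over the $2^{dn}$ boxes proves (3).

For (4), the mean of $X^I/q$ is within $O(1/n)$ of $K$ in average absolute value. So it suffices to bound the centered tensor.

*Even $t$.* Flatten the centered tensor to an $n^{t/2}\times n^{t/2}$ matrix. A pseudo-expectation represents the monomials of degree $t/2$ by unit vectors. By Grothendieck's inequality, $\|\cdot\|_*$ is therefore at most a constant times the maximum of the normalized bilinear form over sign vectors. There are $2^{2n^{t/2}}$ pairs of sign vectors. The same Bernstein bound applies, since $m\gg n^{t/2}$.

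*Odd $t$.* We use [19, Theorem 4.1], in its sum-of-squares form from Section 6 of that paper.

> *Let $Y$ be a tensor on $[n]^t$ with independent entries satisfying $\mathbb EY(v)=0$, $|Y(v)|\le1$ and $\mathbb P\{Y(v)\ne0\}\le p$, where $p\ge n^{-t/2}$. Then w.h.p. $n^t\|Y\|_*\le\sqrt p\,n^{3t/4}\log^{C_0}n$, for a constant $C_0=C_0(t)$.*

We apply this statement to the $tn$ variables $y_{i,v}$, and take $C=2C_0+1$.

Split $X$ into $d!$ pieces according to the order in which a hyperedge is listed. Within one piece, each hyperedge contributes to a single entry of the marginal on $I$. By symmetrization, it suffices to show that $\mathbb E\,n^t\|Y\|_*=o(m)$, where
$$
Y(v)=\sum_{e\mapsto v}\pm X_e
$$
with independent random signs.

These entries are independent and symmetric. Each is nonzero with probability at most $p=Km/n^t$. Since $n^tp^3\to0$, w.h.p. all of them satisfy $|Y(v)|\le2$. Applying the quoted result to $\frac12Y\mathbb 1\{|Y|\le2\}$ gives, w.h.p.,
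$$
n^t\|Y\|_*=O\big(\sqrt m\,n^{t/4}\log^{C_0}n\big)=o(m).
$$
Finally, $n^t\|Y\|_*$ is always at most the number of hyperedges of $X$, whose second moment is $O(m^2)$. So the bound also holds in expectation, and Markov's inequality gives (4). ∎

## Appendix B: Proof of Lemma 3

Maximize $\widetilde{\mathbb E}\langle S\cdot y_1\otimes\cdots\otimes y_t\rangle$ over pseudo-expectations of degree $4t+2r$, for a constant $r$ chosen below. The optimum is at least $\|S\|_\square$.

For two $\pm1$ variables $y,y'$, conditioning on $y'$ lowers the expected variance of $y$ by at least $\operatorname{Cov}(y,y')^2$. The average variance lies in $[0,1]$. Hence there is a set of fewer than $r$ variables such that, after conditioning on their values, the mean squared covariance $\Sigma$ over all pairs of variables has expectation at most $1/r$. The conditioned functionals have degree at least $4t$, and their objective values average to the optimum.

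Fix one such functional. Let $\bar y_{i,v}$ be its means, and put
$$
\Gamma(v)=\widetilde{\mathbb E}\prod_iy_{i,v_i}-\prod_i\bar y_{i,v_i}=\sum_i\Big(\prod_{j<i}\bar y_{j,v_j}\Big)\operatorname{Cov}\Big(y_{i,v_i},\prod_{j>i}y_{j,v_j}\Big).
$$

For any monomial $F$ of degree less than $t$, the sum $\sum_v\operatorname{Cov}(y_{i,v},F)^2$ is at most the operator norm of the covariance matrix. That norm is at most the Frobenius norm, which equals $tn\sqrt\Sigma$. Therefore $\langle\Gamma^2\rangle\le t^3\sqrt\Sigma$.

The tensor $\Gamma$ is a difference of two moment tensors of pseudo-expectations. By the Schur product theorem, the entrywise product of two such tensors is again one. So $\Gamma^2$ is a signed sum of four of them, and
$$
\langle\mu\Gamma^2\rangle\le K'\langle\Gamma^2\rangle+4\zeta'.
$$
Averaging over the conditioning and using the Cauchy–Schwarz inequality,
$$
\mathbb E\,|\langle S\Gamma\rangle|\le\sqrt{(K'+\zeta')\big(K't^3/\sqrt r+4\zeta'\big)}\le\vartheta
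$$
for large $r$ and small $\zeta'$.

Thus some conditioning satisfies $\langle S\cdot\bar y_1\otimes\cdots\otimes\bar y_t\rangle\ge\|S\|_\square-\vartheta$. Enumerate the $n^{O(r)}$ conditionings and take the best. By multilinearity, the means can be rounded to signs one at a time without lowering the value. ∎

## Appendix C: Proof of Lemma 5

We first prove a claim. Let $\boldsymbol b^{(j)}\to\boldsymbol b$ and $\gamma_j\to0$. Suppose $\omega^{(j)}$ satisfies (5) for $\boldsymbol b^{(j)}$ and $\gamma_j$. Suppose also that all its $t$-marginals are within $\gamma_j$ of those of $|\omega^{(j)}|\,\boldsymbol b^{(j)}$. Then $\boldsymbol b\in\mathcal H_t$.

If the masses are bounded along a subsequence, pass to a limit $\omega$. It satisfies $\omega\ge L\boldsymbol b$, and $\omega\le U\boldsymbol b$ where $U$ is finite. Moreover $\omega_I=|\omega|\,\boldsymbol b_I$ for every $t$-set $I$, so $\omega$ vanishes outside the support of $\boldsymbol b$. Define $W=\omega/\boldsymbol b$ on that support and $W=L$ elsewhere. This is a witness.

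Otherwise the masses tend to infinity, and the normalized measures have a limit point. It is supported where $U=\infty$, hence on monochromatic tuples. Its coordinates are equal and pairwise independent, with marginals $b_i$. So every $b_i$ is a point mass, and again $\boldsymbol b\in\mathcal H_t$. This proves the claim.

Applying the claim to exact witnesses shows that $\mathcal H_t$ is closed. For any fixed $\kappa>0$, the claim also gives statement 2 by contradiction, since $\Delta^d$ is compact.

If statement 1 failed for every $\kappa=1/j$, a weak limit $\nu$ of the counterexamples would have mean $\pi$ and would satisfy
$$
\int\operatorname{dist}(\boldsymbol b,\mathcal H_t)\,d\nu^{\otimes d}=0,\qquad \int\big(1-\max_ab(a)\big)\,d\nu\ge R_t+\varepsilon .
$$
Since $\mathcal H_t$ is closed, $\nu$ would be $t$-stable, contradicting (2). ∎
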